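\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}

\title{Synchronous reconstruction of Boolean networks\\ by counting walks of length five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every Boolean network $f:\B^n\to\B^n$ comes with two digraphs on $\B^n$, its synchronous dynamics $\Sy(f)$ and its asynchronous dynamics $\A(f)$. Bridoux, Picard Marchetto and Richard proved that, for almost every $f$, the isomorphism class of $\A(f)$ determines that of $\Sy(f)$. We give a short proof of this theorem. It shows that, with high probability, two configurations are at Hamming distance one exactly when more than $120n$ walks of length five join them in the undirected version of $\A(f)$. The only probabilistic tool is the union bound. The argument applies to random subgraphs of the $n$-cube with any fixed edge probability $p>1/2$, where the original one required $p\geq 0.72$.
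\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \emph{Boolean network} with $n$ components we mean any map $f=(f_1,\dots,f_n)$ from $\B^n$ to itself. In its \emph{synchronous dynamics} $\Sy(f)$, all the components are updated at once: this is the digraph on $\B^n$ with arcs $x\to f(x)$. In its \emph{asynchronous dynamics} $\A(f)$, they are updated one at a time: for each $x$ and each $i$ with $f_i(x)\neq x_i$, an arc goes from $x$ to the point obtained by flipping $x_i$. Both have served as models of gene networks since the works of Kauffman \cite{K69} and Thomas \cite{T73}.

\medskip
Each of these digraphs determines $f$, but this is no longer so once the vertex labels are erased. Bridoux, Picard Marchetto and Richard \cite{BPR} asked how much one unlabelled dynamics says about the other. Their main reconstruction result is the following, where $\sim$ stands for digraph isomorphism.

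\begin{theorem}[{\cite[Theorem 1]{BPR}}]\label{thm:main}
Let $f$ be a uniformly random Boolean network with $n$ components. With probability tending to $1$ as $n\to\infty$, every Boolean network $h$ with $\A(h)\sim\A(f)$ satisfies $\Sy(h)\sim\Sy(f)$.
\end{theorem}

Our purpose is to give a simpler proof. As in \cite{BPR}, we pass through the random graph $Q_{n,p}$, in which each edge of the $n$-cube $Q_n$ is kept independently with probability $p$. Indeed, forgetting the orientations in $\A(f)$ gives $Q_{n,3/4}$. A spanning subgraph of $Q_n$ is \emph{solid} if the only permutations of $\B^n$ sending its edges to edges of $Q_n$ are the automorphisms of $Q_n$. Theorem~\ref{thm:main} follows quickly from the case $p=3/4$ of the next statement.

\begin{theorem}\label{thm:solid}
For every fixed $1/2<p\leq 1$, the probability that $Q_{n,p}$ is solid tends to $1$ as $n\to\infty$.
\end{theorem}

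This is proved for $p\geq 0.72$ in \cite[Theorem 6]{BPR}, and the conclusion of that paper asks about smaller values of $p$. The bound $1/2$, which is also the threshold for connectivity \cite{B77,ES79}, cannot be lowered in Theorem~\ref{thm:solid} (Remark~\ref{rem:sharp}).

\medskip
The proof in \cite{BPR} certifies that two vertices are adjacent in $Q_n$ by exhibiting four paths of length $3$ between them. But $Q_n$ offers only $n-1$ such paths, and for $p=3/4$ all of them are destroyed with probability $(37/64)^{n-1}$, which is too large for a union bound over the $n2^{n-1}$ edges. The edges are therefore certified one after another, by increasing weight, each with the help of the previous ones. This calls for a correlation inequality, and then for the estimation of a product of conditional probabilities.

\medskip
These steps all disappear if one uses length $5$ instead of $3$. Between adjacent vertices the cube has order $n^2$ walks of length $5$, and between non-adjacent vertices it has only $O(n)$. This gap is wide enough to survive the random deletions at all the edges simultaneously.

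\medskip
The reduction to solid graphs, and the idea of recognizing an edge from the short paths between its ends, are due to \cite{BPR}. Joining nearby vertices of a random subgraph of the cube by short detours is a classical technique \cite{HLN87,AB07,MSW21}. In particular, Lemma~\ref{lem:many} below follows the pattern of Angel and Benjamini \cite{AB07}: first secure many exits at both ends, then link them by disjoint paths. In those works one surviving detour is enough; here we count the detours and compare with Lemma~\ref{lem:few}. For much sparser subgraphs, the recovery of the coordinates of the cube has been studied with Fourier-analytic tools \cite{KTW26,BMW26}. No result from any of these papers is used in our proofs.

\medskip
Section~\ref{sec:def} fixes the notation, Section~\ref{sec:proof} contains the proofs of both theorems, and Section~\ref{sec:conclusion} gives some consequences and an open question.

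%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $[n]=\{1,\dots,n\}$ for the set of \emph{components}, and call the points of $\B^n$ \emph{configurations}. They are added modulo $2$, and $e_i$ is the one whose only $1$ is in component $i$. The \emph{distance} $d(x,y)$ counts the components in which $x$ and $y$ differ. The edges of the \emph{$n$-cube} $Q_n$ are the pairs of configurations at distance $1$, so $d$ is the graph distance of $Q_n$, and the automorphisms of $Q_n$ preserve it. We call them \emph{isometries}.

\medskip
A \emph{walk of length $\ell$} from $u$ to $v$ in a graph is a sequence of vertices $u=u^0,u^1,\dots,u^\ell=v$ in which consecutive terms are adjacent; repetitions are allowed. An \emph{embedding} of a spanning subgraph $G$ of $Q_n$ is a permutation of $\B^n$ that sends each edge of $G$ to an edge of $Q_n$. Thus $G$ is solid when each of its embeddings is an isometry. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

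%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Synchronous reconstruction}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~\ref{thm:solid} and then derives Theorem~\ref{thm:main}. We first observe that non-adjacent configurations are joined by few walks of length $5$, even in the whole cube.

\begin{lemma}\label{lem:few}
If $d(u,v)\neq 1$, then $Q_n$ has at most $120n$ walks of length $5$ from $u$ to $v$.
\end{lemma}

\begin{proof}
Let $D$ be the set of components in which $u$ and $v$ differ. A walk of length $5$ from $u$ is given by the word $i_1\cdots i_5$ of the components it flips. It ends at $v$ if and only if $D$ is the set of letters occurring an odd number of times, which forces $|D|\in\{3,5\}$. If $|D|=5$, the word is an ordering of $D$. If $|D|=3$, it is an ordering of the elements of $D$ together with two copies of some $j\in[n]$. In both cases there are at most $5!\,n$ words.
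\end{proof}

Adjacent configurations are joined by more walks than this, even in the random subgraph.

\begin{lemma}\label{lem:many}
Fix $1/2<p<1$ and let $G=Q_{n,p}$. With high probability, for every edge $xy$ of $Q_n$, the graph $G$ has more than $120n$ walks of length $5$ from $x$ to $y$.
\end{lemma}

\begin{proof}
Consider $m$ independent events of probability $q$, and an integer $0\leq t\leq m$. If at most $t$ of the events occur then some $m-t$ of them all fail, so by the union bound
\begin{equation}\label{eq:tail}
\Pr[\text{at most $t$ events occur}]\leq\binom{m}{t}(1-q)^{m-t}\leq m^t(1-q)^{m-t}.
\end{equation}
Let $k=\lceil n^{2/3}\rceil$, with $n$ so large that $2k\leq n$ and $120n\leq k^2$. We claim that, with high probability, $G$ has the following two properties.
\begin{itemize}
\item[(a)] Every vertex has degree greater than $2k$.
\item[(b)] For all $x\in\B^n$, all $i\in[n]$ and all disjoint sets $A,B\subseteq[n]\setminus\{i\}$ of size $k$, the graph $G$ contains more than $120n$ of the $k^2$ paths
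\[
P_{ab}=(x+e_a,\ \ x+e_a+e_b,\ \ x+e_a+e_b+e_i,\ \ x+e_b+e_i),\qquad a\in A,\ b\in B.
\]
\end{itemize}

By \eqref{eq:tail} and a union bound over the vertices, (a) fails with probability at most
\[
2^n\,n^{2k}(1-p)^{n-2k}=(2-2p)^n\,e^{o(n)},
\]
and this tends to $0$ because $p>1/2$.

\medskip
For (b), fix $x,i,A,B$. On each of the three edges of $P_{ab}$, the end farther from $x$ is $x+e_a+e_b$ or $x+e_a+e_b+e_i$, and either of these determines the pair $(a,b)\in A\times B$. So the paths $P_{ab}$ are edge-disjoint, and they lie in $G$ independently, each with probability $p^3$. By \eqref{eq:tail} and a union bound over the at most $n8^n$ choices of $x,i,A,B$, property (b) fails with probability at most
\[
n8^n\,(k^2)^{120n}(1-p^3)^{k^2-120n}=e^{O(n\log n)-\Omega(n^{4/3})},
\]
which also tends to $0$. This proves the claim.

\medskip
Suppose now that (a) and (b) hold, and let $y=x+e_i$. By (a), there is a set $A\subseteq[n]\setminus\{i\}$ of $k$ components $a$ such that $G$ has an edge between $x$ and $x+e_a$. By (a) again, there is a set $B$ of $k$ components $b$, all outside $A\cup\{i\}$, such that $G$ has an edge between $y$ and $y+e_b$. Since $P_{ab}$ runs from $x+e_a$ to $y+e_b$, each $P_{ab}$ contained in $G$ extends to a walk of length $5$ from $x$ to $y$ in $G$; see Figure~\ref{fig:walk}. These walks are distinct, and by (b) there are more than $120n$ of them.
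\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\node (x) at (0,0) {$x$};
\node (y) at (4.5,0) {$y$};
\node (xa) at (0,1.3) {$x+e_a$};
\node (yb) at (4.5,1.3) {$y+e_b$};
\node (xab) at (0,2.6) {$x+e_a+e_b$};
\node (yab) at (4.5,2.6) {$y+e_a+e_b$};
\draw[dotted,thick] (x) -- node[below] {\scriptsize $i$} (y);
\draw (x) -- node[left] {\scriptsize $a$} (xa);
\draw (y) -- node[right] {\scriptsize $b$} (yb);
\draw[ultra thick] (xa) -- node[left] {\scriptsize $b$} (xab);
\draw[ultra thick] (xab) -- node[above] {\scriptsize $i$} (yab);
\draw[ultra thick] (yab) -- node[right] {\scriptsize $a$} (yb);
\end{tikzpicture}
\caption{\label{fig:walk} The walk from $x$ to $y=x+e_i$ through $P_{ab}$ (in bold). Each edge is labelled by the component it flips.}
\end{figure}

Comparing the two lemmas gives solidity.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:solid}}]
A permutation sending every edge of $Q_n$ to an edge of $Q_n$ permutes the finitely many edges, so it is an isometry. This settles $p=1$. For $p<1$, suppose that $G=Q_{n,p}$ satisfies the conclusion of Lemma~\ref{lem:many}, and let $\pi$ be an embedding of $G$. It sends distinct walks of $G$ to distinct walks of $Q_n$. Hence, for every edge $xy$ of $Q_n$, more than $120n$ walks of length $5$ join $\pi(x)$ to $\pi(y)$ in $Q_n$. By Lemma~\ref{lem:few}, $\pi(x)\pi(y)$ is an edge of $Q_n$. So $\pi$ is an isometry.
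\end{proof}

It remains to return to Boolean networks. This is the reduction of \cite{BPR}, except that we avoid the classification of the isometries by describing $\A(f)$ in terms of distances.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $G$ be the undirected version of $\A(f)$. The edge between $x$ and $y=x+e_i$ is missing from $G$ exactly when $f_i(x)=x_i$ and $f_i(y)=y_i$. The $n2^n$ bits $f_i(x)$ are independent and uniform, and distinct edges involve disjoint pairs of bits. So $G$ is distributed as $Q_{n,3/4}$, and by Theorem~\ref{thm:solid} it is solid with high probability.

\medskip
Suppose that $G$ is solid, and let $\pi$ be an isomorphism from $\A(f)$ to $\A(h)$. Then $h$ has $n$ components and $\pi$ is an embedding of $G$, hence an isometry. For any network $g$, flipping $x_i$ brings $x$ closer to $g(x)$ if and only if $g_i(x)\neq x_i$. In other words,
\begin{equation}\label{eq:metric}
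x\to y\text{ is an arc of }\A(g)\quad\iff\quad d(x,y)=1\ \text{ and }\ d(y,g(x))<d(x,g(x)).
\end{equation}
Since $\pi$ preserves $d$, it follows that $\pi$ is an isomorphism from $\A(f)$ to $\A(\pi\circ f\circ\pi^{-1})$. Thus $\A(h)$ and $\A(\pi\circ f\circ\pi^{-1})$ are the same labelled digraph. The arcs leaving a configuration list the components in which it differs from its image, so $h=\pi\circ f\circ\pi^{-1}$. Therefore $\Sy(h)\sim\Sy(f)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:solid} is false for every fixed $p\leq 1/2$. The $2^{n-1}$ configurations with an even number of ones are isolated in $Q_{n,p}$ independently, each with probability $(1-p)^n\geq 2^{-n}$. So, with probability bounded away from $0$, two of them, $u$ and $v$, are isolated. The transposition of $u$ and $v$ is then an embedding. For $n\geq 3$ it is not an isometry, since it fixes the $n$ neighbors of $u$ in $Q_n$, and at most two of these are adjacent to $v$.
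\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proof gives an explicit reconstruction. Given an unlabelled copy of $\A(f)$, let $M$ be the adjacency matrix of its undirected version. By Lemmas~\ref{lem:few} and~\ref{lem:many}, with high probability the entries of $M^5$ larger than $120n$ mark exactly the edges of the underlying cube. By \eqref{eq:metric}, $f(x)$ is then the unique vertex $z$ such that the out-neighbors of $x$ are precisely those neighbors of $x$ in the cube that are closer to $z$ than $x$ is. This takes time polynomial in $2^n$, and the two estimates in the proof of Lemma~\ref{lem:many} bound the probability of failure by $2^{-n+o(n)}$.

\medskip
The proof also covers non-uniform networks. If the events $f_i(x)\neq x_i$ are independent with a fixed probability $r$, then the undirected version of $\A(f)$ is $Q_{n,p}$ with $p=1-(1-r)^2$. So the conclusion of Theorem~\ref{thm:main} holds for all $r>1-1/\sqrt2\simeq 0.293$. For smaller $r$, solidity no longer holds with high probability. However, the transposition in Remark~\ref{rem:sharp} is an automorphism of $\A(f)$ and produces no new network. We leave open the question of how small $r$ can be before reconstruction itself fails.

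\end{document}
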